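\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ml}{\mathcal{M}}
\newcommand{\Hl}{\mathcal{H}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Xl}{\mathcal{X}}
\newcommand{\Yl}{\mathcal{Y}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
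\newcommand{\fp}{\mathfrak{p}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\Dl}{\Delta}
\newcommand{\Ld}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\pd}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Generic non-existence for a dNLS system]
{Generic non-existence of solutions to a system of quadratic derivative nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Colin--Colin system of laser-plasma interaction in the resonant case, where Kondo and Okamoto found data in $H^s$, $s>\frac d2+1$, that have no solution.
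We prove non-existence for all $s\ge\frac12$, which is the full range in which the nonlinearity is defined on $H^s$, and on $\R^d$ for all $s>0$ in the local smoothing class.
Non-existence is generic, except on the circle, where it is governed by a monodromy matrix.
We also show that there are $C^\infty$ data with no solution in $H^s$ for any $s>\frac d2+1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{cc}
\left\{
\begin{aligned}
&(i\dt+\al\Dl)u=-(\nabla\cdot w)v,\\
&(i\dt+\be\Dl)v=-(\nabla\cdot\cj w)u,\\
&(i\dt+\g\Dl)w=\nabla(u\cdot\cj v),\\
&(u,v,w)|_{t=0}=(u_0,v_0,w_0)
\end{aligned}
\right.
\end{equation}
for $\C^d$-valued functions on $[0,T]\times\Ml^d$.
Here $\Ml$ stands for $\R$ or $\T=\R/2\pi\Z$, and $\al,\be,\g$ are nonzero real numbers.
The system comes from the work of M.~Colin and T.~Colin \cite{CC} on laser-plasma interaction.
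We take data in $\Hl^s=(H^s(\Ml^d))^{3d}$ and write $\Hl^\infty=\bigcap_s\Hl^s$.

A first-order term can destroy the well-posedness of a Schr\"odinger equation.
For linear scalar equations the obstruction is Mizohata's condition \cite{Mi}.
Nonlinear versions were found by Chihara \cite{Ch1} and Christ \cite{Chr}, and Kondo and Okamoto \cite{KO1,KO2} characterized the well-posed scalar semilinear equations in one dimension.

For \eqref{cc} the answer depends on the coefficients.
If $\be+\g\ne0$, the problem is locally well-posed for large $s$; see \cite{Hi,HKO22,HKO25,Ak}, where much lower regularity is also treated.
Throughout this paper we assume instead that
\begin{equation}\label{res}
\be+\g=0.
\end{equation}
In this case Hirayama, Kinoshita, and Okamoto \cite{HKO25} proved norm inflation in $\Hl^s(\T^d)$ for $s\ne0$.
Recently Kondo and Okamoto \cite{KO3} constructed, for each $s>\frac d2+1$, small data in $\Hl^s(\Ml^d)$ that have no solution in $C([0,T];\Hl^s)$.
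Their data have finite regularity depending on $s$, and their proof uses that $H^{s-1}$ is an algebra.

Our aim is to remove the restriction on $s$, to decide how common non-existence is, and to treat smooth data.
We first fix the class of solutions.
The product $f\pd_{x_j}g$ is a distribution when $f,g\in H^{1/2}_{\rm loc}$.
The exponent $\frac12$ cannot be lowered, as the pair $N^{-1/2}e^{\pm iNx_j}\chi(x)$ shows.
For $s\ge\frac12$ we put $X^s_T=L^\infty([0,T];\Hl^s)$ and $p_s=\infty$.
On $\R^d$ local smoothing lets us go further.
For $0<s<\frac12$ we put $p_s=\frac2{1-2s}$ and
\[
\|U\|_{X^s_T}=\|U\|_{L^\infty_T\Hl^s}+\sup_{a\in\R^d}\|\chi_0(\cdot-a)U\|_{L^{p_s}_T\Hl^{1/2}},
\]
where $\chi_0\in C_c^\infty$ equals $1$ on the unit ball.
Free waves with data in $\Hl^s$ have finite $X^s_T$ norm, by \cite{CS} and interpolation.
A distributional solution in $X^s_T$ is weakly continuous in $\Hl^s$, so its initial value makes sense.
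We call a datum \emph{solvable in $\Hl^s$} if it has such a solution for some $T>0$.

\begin{theorem}\label{thm1}
Assume \eqref{res} and one of the following:
\begin{enumerate}
\item[(i)] $\Ml=\R$, $d\ge1$, and $s>0$;
\item[(ii)] $\Ml=\T$, $d\ge2$, and $s\ge\frac12$.
\end{enumerate}
Then the data that are solvable in $\Hl^s$ form a meagre subset of $\Hl^s(\Ml^d)$.
In particular, the data with no solution are dense.
\end{theorem}

The circle is a true exception.
To describe it, we attach to a datum the matrices
\begin{equation}\label{defA}
A=\frac1{2\be}
\begin{pmatrix}0&0&\cj{v_0}\\0&0&-u_0\\-v_0^{\top}&-\cj{u_0}^{\top}&0\end{pmatrix},
\qquad J=\diag(-I_d,I_d,-1)
\end{equation}
if $\al=\g$.
If $\al\ne\g$, we delete the first $d$ rows and columns of both.
Let $n$ be their size.
For a unit vector $\om$, define $\Phi(\ell)=\Phi(\ell;x,\om)$ by
\[
\pd_\ell\Phi=A(x+\ell\om)\Phi,\qquad\Phi(0)=I.
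\]
Since $A^*J+JA=0$ and $\tr A=0$, the matrix $\Phi$ lies in
\[
G=\{g\in\C^{n\times n}\mid g^*Jg=J,\ \det g=1\}.
\]
We call $g\in G$ \emph{definite} if $\psi^*J\psi\neq0$ for all its eigenvectors $\psi$.
When $n=2$ this means $|\tr g|<2$.
On $\T$, let $\El$ be the set of data for which the monodromy $\Phi(2\pi;0,1)$ is definite.

\begin{theorem}\label{thm2}
Assume \eqref{res}, and let $\Ml=\T$, $d=1$, and $s\ge\frac12$.
\begin{enumerate}
\item[(i)] The set $\El$ is open in $\Hl^s$. Both $\El$ and the interior of its complement contain arbitrarily small data.
\item[(ii)] The data outside $\El$ that are solvable in $\Hl^s$ form a meagre set.
\item[(iii)] If $s\ge2$, then every datum in $\El$ is solvable in $\Hl^s$.
\end{enumerate}
\end{theorem}

Thus small data without a solution exist on $\R^d$ and $\T^d$ for all $d\ge1$ and $s\ge\frac12$.
In the range of \cite{KO3}, even infinite smoothness of the data does not help.

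\begin{theorem}\label{thm3}
Assume \eqref{res}.
\begin{enumerate}
\item[(i)] Let $\Ml=\T$, $s>\frac d2+1$, $\mathbf c\in\C^d\setminus\{0\}$, and $w_0\in(H^s)^d$.
Then $(\mathbf c,0,w_0)$ is solvable in $\Hl^s$ if and only if $\nabla\cdot w_0$ is real analytic.
\item[(ii)] Let $\Ml=\R$.
The data that are solvable in $\Hl^s$ for some $s>\frac d2+1$ form a meagre subset of the Fr\'echet space $\Hl^\infty$.
The same holds in its subspace $\{v_0=0\}$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm3} contains the main theorem of \cite{KO3}, with one smooth datum serving for all $s$.
Part (i) is the optimal form of \cite[Proposition 2.1]{KO3}, where a gain of less than one derivative was obtained.
We do not know whether smooth data can fail to be solvable in $\Hl^s$ when $s\le\frac d2+1$, nor whether Theorem \ref{thm2}\,(iii) holds for $s<2$.

Let us describe the proofs.
Over times of order $1/N$, a perturbation of frequency $N$ is transported along straight lines and multiplied by $\Phi$.
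We derive this by a weak limit, in which the nonlinearity is tested only against bounded wave packets.
This is why no algebra property is needed.
It follows that $\Phi$ must be bounded wherever solvable data are not meagre, which is a matrix form of Mizohata's condition.
The combination of wave packets with Baire's theorem is taken from \cite{KO2}, and on $\R^d$ we violate the condition with a long low plateau, as in \cite{KO3}.
On $\T^d$ with $d\ge2$, we force two eigenvalues of opposite signature to collide along a long closed geodesic.
This uses Krein's theory \cite{YS} and the monotonicity idea behind density results for Lyapunov exponents \cite{Av,Xu}.

Theorem \ref{thm3}\,(i) rests on the elliptic behavior identified in \cite{KO3}; see \cite{KT,KO1} for scalar equations.
The equation for $u$ is not elliptic, and we control it through an indefinite conserved quantity.
For Theorem \ref{thm3}\,(ii) we construct rapidly growing analytic solutions, in the manner of M\'etivier \cite{Me}.
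We then prove weak-strong uniqueness by Doi's method \cite{Doi} and Chihara's diagonalization \cite{Ch2}.

\subsection{Notation}

We write $a\cdot b=\sum a_jb_j$, $(f,g)=\int f\cdot\cj g\,dx$, and $\jb\xi=(1+|\xi|^2)^{1/2}$.
The Fourier transform is normalized by $f(x)=\int\ft f(\xi)e^{ix\cdot\xi}d\xi$, where the integral is a sum over $\Z^d$ on the torus.
Sobolev norms of vectors are Hilbert norms.
The first coordinate vector is $e_1$, and $x=(x_1,x')$.

We use the unknown $Z=(y,v,q)=(\cj u,v,\cj w)$ and identify a datum with $Z_0=Z(0)$.
By \eqref{res}, the system becomes
\begin{equation}\label{eqZ}
\dt Z=i\D\Dl Z+\Nl(Z,Z),\qquad\D=\diag(-\al I_d,\be I_d,\be I_d),
\end{equation}
where
\[
\Nl(Z,\wt Z)=i\big(-(\nabla\cdot q)\cj{\wt v},\ (\nabla\cdot q)\cj{\wt y},\ \nabla(y\cdot\wt v)\big).
\]
For $M\in\N$, let $\Al^s_M$ be the set of data having a solution on $[0,1/M]$ with $\|Z\|_{X^s_{1/M}}\le M$.
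The solvable data are exactly $\bigcup_M\Al^s_M$.

\section{Non-existence}\label{sec2}

In this section $s\ge\frac12$ on $\T^d$ and $s>0$ on $\R^d$, and $r=\max(s,\frac12)$.
Both geometries are handled by the following necessary condition.

\begin{proposition}\label{prop:nec}
Let $Z_0\in C_c^\infty(\Ml^d)$.
Suppose that the closure of $\Al^s_M$ contains the ball of radius $2\eps$ about $Z_0$ in $\Hl^s$.
Then
\[
\|\Phi(\ell;x,\om)\|\le2M/\eps
\]
for all $\ell\in\R$, $x\in\Ml^d$, and $\om=k/|k|$ with $k\in\Z^d\setminus\{0\}$.
\end{proposition}

\begin{lemma}\label{lem:prod}
Let $\chi\in C_c^\infty(\Ml^d)$, $\xi\in\Z^d$, and $N=|\xi|\ge1$. Then
\begin{align*}
|(f\pd_{x_j}g,e^{i\xi\cdot x}\chi)|
&\les N^{1-s}\big(\|f\|_{L^2}\|g\|_{H^s}+\|f\|_{H^s}\|g\|_{L^2}\big)\\
&\quad+N^{1-2r}\|f\|_{H^r}\|g\|_{H^r}.
\end{align*}
The constant depends on finitely many Schwartz seminorms of $\chi$.
\end{lemma}

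\begin{proof}
We have $|\ft{f\pd_{x_j}g}(\zeta)|\le\int|\eta||\ft f(\zeta-\eta)||\ft g(\eta)|d\eta$.
If $|\eta|\le2\jb\zeta$, then $|\eta|\les\jb\zeta^{1-s}(\jb\eta^s+\jb{\zeta-\eta}^s)$.
If $|\eta|>2\jb\zeta$, then $|\eta|\les\jb\zeta^{1-2r}\jb\eta^r\jb{\zeta-\eta}^r$, because $2r\ge1$.
By the Cauchy--Schwarz inequality, $|\ft{f\pd_{x_j}g}(\zeta)|$ obeys the stated bound with $\jb\zeta$ in place of $N$.
Now integrate against $|\ft\chi(\zeta-\xi)|$ and use Peetre's inequality $\jb\zeta^a\les\jb\xi^a\jb{\zeta-\xi}^{|a|}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Let $\xi=jk$ and $N=|\xi|$, where $j\to\infty$.
Peetre's inequality and dominated convergence give
\begin{equation}\label{modul}
N^{-a}\|e^{i\xi\cdot x}\chi\|_{H^a}\to\|\chi\|_{L^2}\qquad(a\in\R,\ \chi\in C_c^\infty).
\end{equation}
Take $W_0=(Y_0,V_0,P_0)\in C_c^\infty(\Ml^d;\C^d\times\C^d\times\C)$ with $\|W_0\|_{L^2}\le\eps$, and with $Y_0=0$ if $\al\ne\g$.
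Put $F=(Y_0,V_0,P_0\om)$.
By \eqref{modul} and the hypothesis, for large $j$ there are solutions $Z_j$ with $\|Z_j\|_{X^s_{1/M}}\le M$ such that $\dl_j=Z_j-Z_0$ satisfies
\[
\|\dl_j(0)-N^{-s}e^{i\xi\cdot x}F\|_{\Hl^s}\to0.
\]
Note that $\|\dl_j(t)\|_{\Hl^s}\le2M$.
For $0\le\tau\le N/M$, define
\[
U_j=(Y_j,V_j,Q_j)(\tau,x)=N^se^{-i\xi\cdot x+i\be N\tau}\dl_j(\tau/N,x),\qquad P_j=\om\cdot Q_j,
\]
and set $U_j=0$ for larger $\tau$.
By Peetre's inequality, $U_j$ is bounded in $L^\infty((0,\infty);\Hl^{-s})$ and $U_j(0)\to F$ in $\Hl^{-s}$.
Along a subsequence, $U_j$ converges weakly-$*$ to some $U=(Y,V,Q)$.
By \eqref{modul} with $a=-s$,
\begin{equation}\label{L2bd}
\|U(\tau)\|_{L^2}\le2M\quad\text{for almost every }\tau>0.
\end{equation}

We next show that the terms quadratic in $\dl_j$ disappear in the limit.
Fix $L>0$.
For each test function $\chi(x)$, the equation and Lemma \ref{lem:prod} give
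\[
|(Z_j(t)-Z_j(0),\chi)|\les t+t^{1-2/p_s}
\]
uniformly in $j$.
Also $\dl_j(0)\to0$ in $L^2$, since $s>0$.
Hence $\dl_j(t_j)\rightharpoonup0$ in $\Hl^s$ whenever $0\le t_j\le L/N$.
Rellich's theorem then yields
\[
\sup_{0\le t\le L/N}\|\wt\chi\dl_j(t)\|_{L^2}\to0\qquad(\wt\chi\in C_c^\infty(\Ml^d)).
\]
Let $\chi\in C_c^\infty([0,L)\times\Ml^d)$, and choose $\wt\chi=1$ near its spatial support.
Lemma \ref{lem:prod} gives
\begin{equation}\label{quad}
\begin{aligned}
&N^{s-1}\int_0^L\big|\big(\Nl(\dl_j,\dl_j)(\tau/N),e^{i\xi\cdot x}\chi(\tau)\big)\big|d\tau\\
&\qquad\les o(1)+N^{s+1-2r}\int_0^{L/N}\|\wt\chi\dl_j\|_{\Hl^r}^2dt\les o(1)+N^{-s}.
\end{aligned}
\end{equation}
In the last step we used H\"older's inequality and $1-2/p_s=2s$ when $s<\frac12$.

Now insert $Z_j=Z_0+\dl_j$ into \eqref{eqZ} and multiply by $N^{s-1}e^{-i\xi\cdot x+i\be N\tau}$.
The terms involving only $Z_0$ are smooth, so they contribute $O(N^{-\infty})$ after testing.
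The terms in which $\nabla\cdot q_0$ multiplies a component of $\cj{\dl_j}$ are bounded in $H^s$, so they contribute $O(N^{-1})$.
In the remaining linear terms, only derivatives falling on $e^{i\xi\cdot x}$ survive.
With \eqref{quad}, we obtain
\begin{align*}
\pd_\tau U_j+2\D\,\om\cdot\nabla U_j
&=iN(\al+\be)(Y_j,0,0)\\
&\quad+\big(P_j\cj{v_0},\,-P_ju_0,\,-(v_0\cdot Y_j+\cj{u_0}\cdot V_j)\om\big)+o(1)
\end{align*}
when tested against $C_c^\infty([0,\infty)\times\Ml^d)$.
If $\al\ne\g$, then $\al+\be\ne0$, and dividing the first component by $N$ shows that $Y=0$.
If $\al=\g$, then $\D=\be I$.
Put $W=(Y,V,\om\cdot Q)$, and drop the first entry of $W$ and $W_0$ if $\al\ne\g$.
In both cases
\[
(\pd_\tau+2\be\om\cdot\nabla)W=2\be AW,\qquad W(0)=W_0.
\]
Therefore $W(\tau,x+2\be\tau\om)=\Phi(2\be\tau;x,\om)W_0(x)$.
Since $W_0$ is arbitrary, \eqref{L2bd} proves the bound for $\be\ell\ge0$.
The other sign follows from $\Phi(-\ell;x,\om)=\Phi(\ell;x-\ell\om,\om)^{-1}$ and $g^{-1}=Jg^*J$ for $g\in G$.
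\end{proof}

\subsection{On the torus}

We record some facts about a definite $g\in G$.
Its eigenvalues are unimodular, because $\psi^*J\psi=|\lambda|^2\psi^*J\psi$ when $g\psi=\lambda\psi$.
Splitting off eigenvectors one at a time gives a $J$-orthonormal eigenbasis, and $J$ has a single sign on each eigenspace.
Thus $\C^n=E_+\oplus E_-$, where $\pm J>0$ on the invariant subspace $E_\pm$, $\dim E_+=d$, and the spectra of $g$ on $E_+$ and $E_-$ are disjoint.
Definiteness is an open condition, by compactness of the unit sphere.
The projections $\pi_\pm$ onto $E_\pm$ are Riesz projections, so they depend smoothly on $g$.

Let $\fg$ be the Lie algebra of $G$.
Write $\fg=\fk\oplus\fp$, where $\fk$ is block diagonal and $\fp$ is block off-diagonal with respect to $\C^{n-1}\times\C$.
The matrix $A$ takes values in $\fp$, and every smooth $\fp$-valued function arises from a datum.

Let $\Ol\subset C^\infty(\T^d;\fp)$ consist of the matrices $A$ of smooth data in the interior of $\cj{\Al^s_M}$.
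This set is open.
The \emph{monodromy} along a closed geodesic with primitive direction $k\in\Z^d$ is $\Pi=\Phi(2\pi|k|;x,k/|k|)$.
By Proposition \ref{prop:nec}, the powers $\Pi^j$, $j\in\Z$, are bounded whenever $A\in\Ol$.

\begin{proposition}\label{prop:def}
Let $A\in\Ol$.
If the values of $A$ on a closed geodesic span $\fp$, then the monodromy along this geodesic is definite.
\end{proposition}

\begin{proposition}\label{prop:empty}
If $d\ge2$, then $\Ol$ is empty.
\end{proposition}

Since smooth data are dense, Proposition \ref{prop:empty} says that each $\Al^s_M$ is nowhere dense.
This is Theorem \ref{thm1}\,(ii).

\begin{proof}[Proof of Theorem \ref{thm2}\,(i), (ii)]
The monodromy depends continuously on $(u_0,v_0)\in L^2$, so $\El$ is open.
Let $v_0=0$.
If $u_0=c>0$, the monodromy has the eigenvalue $e^{\pi c/|\be|}$, so all nearby data lie outside $\El$.
If $u_0=ce^{ix}$ with $0<c<|\be|$, multiplying the last two unknowns by $e^{\mp ix/2}$ gives a system with constant coefficients.
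The eigenvalues of the monodromy are then
\[
-\exp\big(\pm i\pi\sqrt{1-c^2/\be^2}\big),
\]
together with $1$ if $\al=\g$.
They are distinct and unimodular.
Hence the eigenvectors form a $J$-orthogonal basis, and the monodromy is definite.
This proves (i).

Suppose that the closure of $\Al^s_M\setminus\El$ contains a ball.
The ball is disjoint from $\El$.
It contains a smooth datum for which the values of $A$ span $\fp$, since this can be arranged by a small perturbation.
Proposition \ref{prop:def} places this datum in $\El$, a contradiction.
This proves (ii).
\end{proof}

The two propositions rely on a controllability lemma.

\begin{lemma}\label{lem:control}
Let the values of $a\in C([0,L];\fp)$ span $\fp$, and let $\Phi'=a\Phi$, $\Phi(0)=I$.
Then the map
\[
C_c^\infty((0,L);\fp)\ni b\mapsto\int_0^L\Phi^{-1}b\,\Phi\,d\ell\in\fg
\]
is onto.
The integral equals $\Phi(L)^{-1}$ times the derivative of $\Phi(L)$ with respect to $a$ in the direction $b$.
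\end{lemma}

\begin{proof}
The last statement is Duhamel's formula.
The form $\tr(XY)$ is real and nondegenerate on $\fg$, and $\fp^\perp=\fk$.
If $X\in\fg$ is orthogonal to the range, then $X(\ell)=\Phi X\Phi^{-1}\in\fk$ for all $\ell$.
Hence $X'(\ell)=[a(\ell),X(\ell)]$ lies in $\fk\cap\fp=\{0\}$.
So $X\in\fk$ commutes with all of $\fp$.
Writing $X=\diag(X_1,\lambda)$, we find $X_1=\lambda I$.
Since $\tr X=0$, we get $X=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:def}]
The geodesic is an embedded circle, so smooth functions on it extend to $\T^d$.
By Lemma \ref{lem:control} and the inverse function theorem, the monodromies of elements of $\Ol$ cover a neighborhood of $\Pi$ in $G$.
Every matrix in this neighborhood therefore has bounded powers.

Suppose that $\Pi\psi=\lambda\psi$ with $\psi\ne0$ and $\psi^*J\psi=0$.
Then $|\lambda|=1$.
The matrix $X=i\psi\psi^*J$ is a nonzero element of $\fg$ with $X^2=0$ and $\Pi X=X\Pi=\lambda X$.
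Thus $(\Pi e^{\eta X})^j=\Pi^j(I+j\eta X)$ is unbounded in $j$ for every real $\eta\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:empty}]
Suppose that $A_0\in\Ol$.
After a small perturbation, the values of $A_0(\ell e_1)$, $0\le\ell\le2\pi$, span $\fp$.
Choose a diagonal matrix $S\ge2I$ with $\tr(JS)=0$.
Lemma \ref{lem:control}, applied to $a(\ell)=A_0(\ell e_1)$, gives $b\in C_c^\infty((0,2\pi);\fp)$ with $\int\Phi^{-1}b\,\Phi\,d\ell=iJS$.
Let $0\le\chi\in C^\infty(\T)$ be supported in a small neighborhood of $0$, with $\chi(0)=1$.
For $m\in\N$, put
\[
A_\eta(x)=A_0(x)+\eta\,b(x_1)\chi(x_2-x_1/m)\qquad(0\le x_1\le2\pi).
\]
The perturbation is smooth on $\T^d$, with bounds independent of $m$.
Hence $A_\eta\in\Ol$ for $0\le\eta\le\eta_0$, where $\eta_0>0$ does not depend on $m$.

The closed geodesic through $0$ with direction $(m,1,0,\dots,0)$ consists of the segments
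\[
\{(\ell,(2\pi j+\ell)/m,0,\dots,0)\mid0\le\ell\le2\pi\},\qquad0\le j<m.
\]
On the $j$-th segment the cutoff has the constant value $\chi_j=\chi(2\pi j/m)$.
Let $g_j(\eta)$ be the solution matrix across this segment.
If $\chi_j\ne0$, the coefficient on the segment is uniformly close to $a$, provided that the support of $\chi$, $\eta_0$, and $1/m$ are small.
Therefore
\[
g_j^{-1}\pd_\eta g_j=i\chi_jJS_j,\qquad S_j=S_j^*\ge I,
\]
and the values of $A_\eta$ on the first segment span $\fp$.
By Proposition \ref{prop:def}, $\Pi(\eta)=g_{m-1}\cdots g_0$ is definite for $0\le\eta\le\eta_0$.

With $h_0=I$ and $h_j=g_{j-1}\cdots g_0\in G$, we have
\[
\Pi^{-1}\pd_\eta\Pi=iJ\sum_j\chi_jh_j^*S_jh_j.
\]
Let $\psi_1,\dots,\psi_d$ be a $J$-orthonormal basis of $E_+(\eta)$, so that $\pi_+=\sum_l\psi_l\psi_l^*J$.
Then $|h_j\psi_l|^2\ge(h_j\psi_l)^*Jh_j\psi_l=1$.
We differentiate $\det(\Pi|_{E_+})=\det(\Pi\pi_++\pi_-)$.
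The terms containing $\pd_\eta\pi_\pm$ have trace zero, because $\pd_\eta\pi_\pm$ is off-diagonal for $E_+\oplus E_-$.
Thus
\begin{align*}
\pd_\eta\arg\det(\Pi|_{E_+})
&=\Ima\tr(\pi_+\Pi^{-1}\pd_\eta\Pi)\\
&=\sum_{j,l}\chi_j(h_j\psi_l)^*S_jh_j\psi_l\ge\sum_j\chi_j\ges m.
\end{align*}

On the other hand, follow the arguments of the eigenvalues on $E_+$ and on $E_-$ continuously over $[0,\eta_0]$.
An eigenvalue on $E_+$ never meets one on $E_-$, so the increments of their arguments differ by less than $2\pi$.
Hence any two of the $n$ increments differ by less than $4\pi$.
Their sum is zero, since $\det\Pi=1$.
So $\arg\det(\Pi|_{E_+})$ increases by at most $4\pi d$.
This is a contradiction for large $m$.
\end{proof}

\subsection{On the Euclidean space}

\begin{proof}[Proof of Theorem \ref{thm1}\,(i)]
Suppose that $\cj{\Al^s_M}$ contains a ball of radius $3\eps$, whose center we may take in $C_c^\infty$.
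Let $\theta\in C_c^\infty(\R^d)$ equal $1$ on $[-1,1]^d$.
Add to the $u$-component of the center the function
\[
L^{-2/3}\theta\big((x_1-a)/L,x'\big)e_1,
\]
with $a$ so large that its support does not meet that of the center.
Its $H^s$ norm is $O(L^{-1/6})$, so Proposition \ref{prop:nec} applies to the new datum when $L$ is large.
On the segment from $ae_1$ to $(a+L)e_1$, the matrix $A$ is constant and has the eigenvalue $L^{-2/3}/(2|\be|)$.
Hence $\exp(L^{1/3}/(2|\be|))\le2M/\eps$, which is false for large $L$.
\end{proof}

\section{Existence on the circle}

\begin{proof}[Proof of Theorem \ref{thm2}\,(iii)]
Primes denote derivatives in $x$.
For $0<\eps\le1$, consider the regularization of \eqref{eqZ} given by
\[
\dt Z=(i\D+\eps)Z''+iBZ',\qquad
B=\begin{pmatrix}0&0&-\cj v\\0&0&\cj y\\v&y&0\end{pmatrix}.
\]
It has a local solution in $\Hl^s$, which is smooth for $t>0$ and continues as long as its $\Hl^s$ norm is bounded.
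We seek a bound independent of $\eps$.

Choose $\rho>0$ so that the monodromies of all data within $L^2$ distance $\rho$ of $Z_0$ lie in a compact set of definite matrices.
We work on a time interval where $\|Z(t)-Z_0\|_{L^2}\le\rho$.
Form $A$, $\Phi(x)=\Phi(x;0,1)$, $\Pi=\Phi(2\pi)$, and $\pi_\pm$ from $Z(t)$, and put
\[
S(t,x)=(\Phi(x)^{-1})^*J(\pi_+-\pi_-)\Phi(x)^{-1}.
\]
The Hermitian form $J(\pi_+-\pi_-)$ is positive and invariant under $\Pi$, and $\Phi(x+2\pi)=\Phi(x)\Pi$.
Hence $S$ is periodic, $S\sim I$ uniformly, and $S'=-A^*S-SA$.

If $\al\ne\g$, we replace $S$ by $\diag(1,S)$ and $A$ by $\diag(0,A)$.
In both cases $S$ commutes with $\D$, $S'\D=\be S'$, and $B=-2\be A+B_1$.
Here $B_1=0$ if $\al=\g$; otherwise $B_1$ is off-diagonal with respect to the two eigenspaces of $\D$.
So there is a matrix $R$, linear in $SB_1$, with $[\D,R]=-SB_1$.
Since $s\ge2$, we have
\[
\|S\|_{H^2}+\|R\|_{H^2}+\|\dt S\|_{L^\infty}+\|\dt R\|_{L^2}+\|\dt Z\|_{L^2}\le C(\|Z\|_{\Hl^s}).
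\]

Let $X=\jb{\pd_x}^{s-1}Z$ and $W=X'$.
Then $\dt X=(i\D+\eps)X''+F$, where
\[
\|F\|_{L^2}+\|F'-iBW'\|_{L^2}\les\|Z\|_{\Hl^s}^2.
\]
The commutator bound here follows from $\ft{Z'}\in\ell^1$ and
\[
|\xi\jb\xi^{s-1}-\eta\jb\eta^{s-1}|\les|\xi-\eta|(\jb\eta^{s-1}+\jb{\xi-\eta}^{s-1}).
\]
Define
\[
E=\int W^*SW\,dx+2\Rea\int X^*RW\,dx+C_0\|X\|_{L^2}^2.
\]
The middle term is $O(\|R\|_{L^2}\|X\|_{L^2}^{1/2}\|X\|_{H^1}^{3/2})$, and $\|R\|_{L^2}\les1$.
Thus $E\sim\|Z\|_{\Hl^s}^2$ for a large constant $C_0$.

Write $\equiv$ for equality up to terms bounded by $C(\|Z\|_{\Hl^s})$, uniformly in $\eps$.
Integration by parts gives
\begin{align*}
\frac d{dt}\int W^*SW&\equiv-2\eps\int W'^*SW'+2\Rea\int W^*(-i\be S'+iSB-\eps S')W',\\
\frac d{dt}\int X^*RW&\equiv\int W^*(i[\D,R]-2\eps R)W'.
\end{align*}
Now
\[
-i\be S'+iSB+i[\D,R]=i\be(A^*S-SA)
\]
is Hermitian, so one more integration by parts shows that its contribution is $\equiv0$.
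The terms with a factor $\eps$ are absorbed by $-2\eps\int W'^*SW'$.
Hence $\frac d{dt}E\le C(E)$ and $\|\dt Z\|_{L^2}\le C(E)$.
These inequalities keep $E$ bounded and $\|Z(t)-Z_0\|_{L^2}<\rho$ on an interval $[0,T]$ independent of $\eps$.
By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];\Hl^1)$ as $\eps\to0$ to a solution in $X^s_T$.
\end{proof}

\section{Non-existence for smooth data}

In this section $s>\frac d2+1$.
A solution in $X^s_T$ has $\dt Z\in L^\infty_T\Hl^{s-2}$, so it is continuous in $\Hl^{s'}$ for $s'<s$.
For each component it satisfies
\begin{equation}\label{mass}
\dt(|u_j|^2+|v_j|^2)=-2\nabla\cdot\Ima(\al\cj{u_j}\nabla u_j+\be\cj{v_j}\nabla v_j).
\end{equation}
In particular, if $u_0$ and $v_0$ are multiples of $e_1$, so are $u$ and $v$.
We then regard $y$ and $v$ as scalars and put $p=i|\nabla|^{-1}\nabla\cdot q$.
The system reduces to
\begin{equation}\label{scalar}
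\begin{aligned}
\dt y&=-i\al\Dl y-\cj v|\nabla|p,\\
\dt v&=i\be\Dl v+\cj y|\nabla|p,\\
\dt p&=i\be\Dl p+|\nabla|(yv).
\end{aligned}
\end{equation}
Conversely, a solution of \eqref{scalar} gives a solution of \eqref{eqZ} if we take for $q$ the sum of $i\nabla|\nabla|^{-1}p$ and any divergence-free free wave.

We need a Cauchy--Kovalevskaya lemma with a nearly sharp constant.
Given $\Ld,T>0$, set
\[
f^\sharp(\xi)=\sup_{0\le t\le T}e^{\Ld(T-t)|\xi|}|\ft f(t,\xi)|,\qquad\|f\|_\sharp=\|f^\sharp\|_{L^1}.
\]

\begin{lemma}\label{lem:CK}
Let $0<\eps\le\frac12$ and $v_0=0$.
Suppose that $e^{\Ld T|\xi|}\ft{y_0}$ and $e^{\Ld T|\xi|}\ft{p_0}$ belong to $L^2$, and that
\[
\|e^{\Ld T|\xi|}\ft{y_0}\|_{L^1}\le(1-\eps)\Ld,\qquad b:=\|e^{\Ld T|\xi|}\ft{p_0}\|_{L^1}\le\eps^2\Ld/8.
\]
Then \eqref{scalar} has a solution in $C([0,T];L^2)\cap C([0,T);H^\infty)$ with
\begin{equation}\label{CKbd}
\|v\|_\sharp,\ \|p\|_\sharp\le\frac{2b}\eps,\qquad\|y-e^{-it\al\Dl}y_0\|_\sharp\le\frac{4b^2}{\eps^2\Ld}.
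\end{equation}
\end{lemma}

\begin{proof}
Consider one of the quadratic terms, with factors $f,g$ at frequencies $\xi_1,\xi_2$, and let $\sigma=|\xi_1|+|\xi_2|$.
The derivative costs at most $\sigma$, and
\[
e^{\Ld(T-t)|\xi_1+\xi_2|}\int_0^t\sigma e^{-\Ld(T-t')\sigma}dt'\le\Ld^{-1}.
\]
So the Duhamel integral $\mathcal I$ of this term satisfies $\mathcal I^\sharp\le\Ld^{-1}f^\sharp*g^\sharp$.
On the set \eqref{CKbd} we have $\|y\|_\sharp\le(1-\frac\eps2)\Ld$.
It follows that the Duhamel map preserves this set and is a contraction, with constant $1-\frac\eps4$, for the maximum of the three norms.
By Young's inequality, the iterates also have $v^\sharp$, $p^\sharp$, and hence $y^\sharp$, bounded in $L^2$.
Fatou's lemma and dominated convergence give the stated regularity.
\end{proof}

\subsection{On the torus}

\begin{proof}[Proof of Theorem \ref{thm3}\,(i)]
The system is invariant when the same unitary matrix is applied to $u$ and $v$.
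So we may assume $\mathbf c=ce_1$ with $c>0$.
If $\nabla\cdot w_0$ is analytic, then $\sum e^{\rho|k|}|\ft{p_0}(k)|<\infty$ for some $\rho>0$.
Lemma \ref{lem:CK}, with $\eps=\frac12$, $\Ld$ large, and $T=\rho/\Ld$, gives a solution.

Conversely, suppose that a solution exists.
After decreasing $s$ slightly, it is continuous in $\Hl^s$.
Implicit constants below depend only on $c$, $s$, and $d$.
Let $\eps>0$ be small.
Choose a trigonometric polynomial $p^\flat(x)$ with $\|p_0-p^\flat\|_{H^s}\le\eps/2$, and put $f=y-c$ and $g=p-p^\flat$.
For small $T\le1$,
\begin{equation}\label{small}
\|(f,v,g)\|_{L^\infty_TH^s}\le\eps.
\end{equation}

Let $\kappa=c/2$.
For $K\ge1$, define the weight
\[
m(t,k)=\exp\big(\kappa(T-t)\min(|k|,K)\big),
\]
which satisfies $m(t,k+k')\le m(t,k)m(t,k')$.
Let $0\le\varphi\le1$ be smooth, equal to $1$ on $[1,2]$, and supported in $[\frac12,4]$.
For $N=1,2,4,\dots$, define $h_N$ by $\ft{h_N}=\varphi(|k|/N)m\ft h$, and put
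\[
\|h\|=\sup_{0\le t\le T}\Big(|\ft h(t,0)|+\sup_NN^s\|h_N(t)\|_{L^2}\Big),\qquad\Xl=\Xl(K)=\|(f,v,g)\|.
\]
This is a weighted $B^s_{2,\infty}$ norm, and it controls $\sum_k\jb km|\ft h|$.
The function $\Xl(K)$ is finite and continuous, and $\Xl(1)\les\eps$.
Multiplication by $|\nabla|p^\flat$ is bounded for $\|\cdot\|$ with a constant $C_\flat$ independent of $K$ and $T\le1$.
We decrease $T$ so that $C_\flat T\le\eps$ and the spectrum of $p^\flat$ lies in $\{|k|<1/(2T)\}$.

We claim that
\begin{equation}\label{boot}
\Xl\les\eps+\eps^{1/2}\Xl+\Xl^{3/2}+\Xl^2.
\end{equation}
For small $\eps$, continuity in $K$ then gives $\Xl(K)\les\eps$ for all $K$.
Letting $K\to\infty$ at $t=0$, we find that $\ft{p_0}(k)=O(e^{-\kappa T|k|})$.
So $\nabla\cdot w_0$ is analytic.

It remains to prove \eqref{boot}.
The zero mode and the blocks with $N\le1/T$ are $O(\eps)$ by \eqref{small}.
Fix $N>1/T$.

\emph{The components $v$ and $g$.}
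At these frequencies, $z^\pm=v\pm g$ satisfies
\begin{gather*}
\dt z^\pm=(i\be\Dl\pm c|\nabla|)z^\pm+F^\pm,\\
F^\pm=\cj f|\nabla|g\pm|\nabla|(fv)+\cj f|\nabla|p^\flat.
\end{gather*}
The spaces $B^{s-1}_{2,\infty}$ and $B^s_{2,\infty}$ are algebras whose norms depend only on the moduli of Fourier coefficients, and $m$ is submultiplicative.
Hence $N^s\|F^\pm_N\|_{L^2}\les N\Xl^2+C_\flat\Xl$.
The weighted modes of $z^+$ grow at rate at least $c|k|/2$, and those of $z^-$ decay at rate at least $c|k|$.
We integrate $z^+$ backward from $t=T$, where $m=1$ and \eqref{small} applies.
We then integrate $z^-$ forward from $z^-(0)=-z^+(0)$.
This gives
\begin{equation}\label{vg}
N^s\big(\|v_N(t)\|_{L^2}+\|g_N(t)\|_{L^2}\big)\les\Yl:=\eps+\eps\Xl+\Xl^2.
\end{equation}

\emph{The component $f$.}
Put $\nu=\min(N,K)\ge1$ and
\[
Q=\|f_N\|_{L^2}^2+\|g_N\|_{L^2}^2-\|v_N\|_{L^2}^2.
\]
The terms $c|\nabla|v$ and $c|\nabla|g$ cancel in $\frac d{dt}Q$.
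Since $\nu/2\le\min(|k|,K)\le4\nu$ on the block, we obtain
\[
\frac{dQ}{dt}+\kappa\nu Q\les\nu\|v_N\|_{L^2}^2+C_\flat N^{-2s}\Xl^2+|\mathcal T|,
\]
where, with $\mu(k)=\varphi(|k|/N)^2m(t,k)^2$,
\[
\mathcal T=\sum_{k_3=k_1+k_2}|k_3|\big(\mu(k_3)-\mu(k_1)-\mu(k_2)\big)\ft f(k_1)\ft v(k_2)\cj{\ft g(k_3)}.
\]
Write $m_j=m(t,k_j)$.
Submultiplicativity gives $m_j^2\le m_1m_2m_3$.
We bound the multiplier in $\mathcal T$ in two cases.

If $|k_1|,|k_2|\ge N/4$, it is $O(|k_3|m_1m_2m_3)$, and we place $g$ in $\ell^1$.
Otherwise, by symmetry, let $|k_1|<N/4$.
Then $\mu(k_1)=0$, and the multiplier vanishes unless $|k_2|,|k_3|\in[N/4,5N]$.
For $N\le4K$ it is $O(\nu m_1m_2m_3)$.
For $N>4K$ we have $m_2=m_3$, and the smoothness of $\varphi$ shows that it is $O(|k_1|m_2m_3)$.
In this second case we place the factor of frequency $k_1$ in $\ell^1$.
In both cases the other two factors have frequencies $\ges N$ and are placed in $\ell^2$.
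Therefore $|\mathcal T|\les\nu N^{-2s}\Xl^3$.

Since $Q(0)=\|g_N(0)\|_{L^2}^2$, Gronwall's inequality and \eqref{vg} yield
\[
N^{2s}\|f_N\|_{L^2}^2\le N^{2s}(Q+\|v_N\|_{L^2}^2)\les\Yl^2+\eps\Xl^2+\Xl^3.
\]
Together with \eqref{vg}, this proves \eqref{boot}.
\end{proof}

\subsection{On the Euclidean space}

\begin{proposition}\label{prop:infl}
Let $m\in\N$.
There are solutions $Z^N\in C([0,T_N];\Hl^\infty)$ with Schwartz data and $v_0=0$ such that, as $N\to\infty$,
\[
T_N\to0,\qquad\|Z^N(0)\|_{\Hl^m}\to0,\qquad\|Z^N(T_N)\|_{\Hl^1}\to\infty.
\]
\end{proposition}

\begin{proposition}\label{prop:uniq}
Let $Z^0\in C([0,T];\Hl^\infty)$ be a solution with Schwartz data.
Every solution $Z\in X^s_T$ with the same data equals $Z^0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm3}\,(ii)]
The set $\Al^s_M$ is invariant under translations.
It is also sequentially closed under weak convergence in $\Hl^s$, since the corresponding solutions are precompact in $C([0,1/M];H^1_{\rm loc})$.
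Suppose that its intersection with $\Hl^\infty$, or with the subspace $\{v_0=0\}$, has an interior point $\phi$.
Then there are $m$ and $\eps$ such that $\phi+\psi\in\Al^s_M$ for all $\psi$ in that space with $\|\psi\|_{\Hl^m}<\eps$.
Translating, we get $\phi(\cdot+a)+\psi\in\Al^s_M$ for all $a$.
Letting $|a|\to\infty$, we get $\psi\in\Al^s_M$.
For $\psi=Z^N(0)$ with $N$ large, this contradicts Propositions \ref{prop:infl} and \ref{prop:uniq}.
So the intersection is closed and nowhere dense.
Take the union over $M\in\N$ and $s=\frac d2+1+\frac1j$, $j\in\N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infl}]
Let $\theta$ be a real Schwartz function with $\theta(0)=1$ such that $\ft\theta\ge0$ is supported in the unit ball.
Set
\[
\kappa=\frac1{8d},\quad\eps=\frac\kappa{4(m+1)},\quad c=N^{-1/2},\quad\Ld=\frac c{1-2\eps},\quad\eta=N^{-m-1},
\]
and define $T$ by $\eta e^{\Ld TN}=cN^{-\kappa}$.
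Then $\Ld T\to0$ and $T\sim N^{-1/2}\log N$.
Constants may now depend on $m$.
Take
\[
y_0=c\,\theta(N^{-3/4}x_1,N^{-\kappa}x'),\qquad v_0=0,\qquad p_0=\eta e^{iNx_1}\theta(x),
\]
and $q_0=i\nabla|\nabla|^{-1}p_0$.
These are Schwartz functions, with $\|y_0\|_{H^m}\les N^{-1/16}$ and $\|q_0\|_{H^m}\les N^{-1}$.
Moreover $\|\ft{y_0}\|_{L^1}=c$.
So Lemma \ref{lem:CK} applies for large $N$, with $b\sim cN^{-\kappa}$.

Write $y=y^{\rm l}+y^{\rm n}$, where $y^{\rm l}=e^{-it\al\Dl}y_0$.
Let $h=e^{it\be\Dl}(e^{iNx_1}\theta)$ and $\zeta(t)=(v+p,h)$.
By \eqref{scalar},
\[
\zeta'=(\cj y|\nabla|p+|\nabla|(yv),h).
\]
The function $h$ decays rapidly in $|x-2\be Nte_1|$, uniformly in $N$ and $t\le T$.
From the Fourier representation of $y^{\rm l}$,
\[
|y^{\rm l}(t,x)-c|\les c\big(N^{-3/4}|x_1|+N^{-\kappa}|x'|+t\big).
\]
Hence $\|(y^{\rm l}-c)h\|_{L^1}\les cN^{-\kappa}$.
The spectra of $y^{\rm l}h$ and $\cj{y^{\rm l}}h$ lie in $\{|\xi-Ne_1|\le2\}$.
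On this ball $|\xi|=N+O(1)$, and by \eqref{CKbd} the $L^1$ norms of $\ft v$ and $\ft p$ are $O(be^{-\Ld(T-t)N})$.
Therefore
\[
\zeta'=cN\zeta+O\big(cN^{1-\kappa}be^{-\Ld(T-t)N}\big)+R,
\]
where $R=(\cj{y^{\rm n}}|\nabla|p+|\nabla|(y^{\rm n}v),h)$.

In $R$, the two interacting frequencies satisfy $\sigma=|\xi_1|+|\xi_2|\ge N-1$.
So $cN\le(1-\eps)\Ld\sigma$ for large $N$, and as in the proof of Lemma \ref{lem:CK},
\[
\int_0^Te^{cN(T-t)}|R|\,dt\les\Ld^{-1}\|y^{\rm n}\|_\sharp(\|v\|_\sharp+\|p\|_\sharp)\les b^3\Ld^{-2}\les bN^{-2\kappa}.
\]
Integrating the equation for $\zeta$ and using $\Ld-c\sim c$, we obtain
\[
\zeta(T)=\eta e^{cNT}\|\theta\|_{L^2}^2+O(cN^{-2\kappa}).
\]
Here $\eta e^{cNT}=cN^{-\kappa}e^{-2\eps\Ld TN}\ge cN^{-3\kappa/2}$.
By continuity, $|\zeta(T_N)|\ges cN^{-3\kappa/2}$ for some $T_N<T$.
Thus $\|Z(T_N)\|_{\Hl^1}\ges N|\zeta(T_N)|\ges N^{5/16}$.
\end{proof}

We use the Weyl calculus for the classes $S^j=S^j_{1,0}$, and the sharp G{\aa}rding inequality in the following form: a nonnegative Hermitian matrix symbol in $S^1$ defines an operator bounded below on $L^2$.
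See \cite[Chapter 18]{Ho}.

\begin{proof}[Proof of Proposition \ref{prop:uniq}]
\emph{Step 1: spatial decay.}
Let $\varpi=\min(\jb x,R)$ with $R\ge1$.
Apply the inequality $\lambda^a\jb\xi^r\le\lambda^{a+r}+\jb\xi^{a+r}$ to each piece of a partition of unity at unit scale, where $\lambda$ is the value of the weight on that piece.
For $a,r\ge0$ this gives
\begin{align}
\|\jb x^af\|_{H^r}&\les\|\jb x^{a+r}f\|_{L^2}+\|f\|_{H^{a+r}},\label{interp}\\
\|\varpi^{s-1}\nabla f\|_{L^2}&\les\|\varpi^sf\|_{L^2}+\|f\|_{H^s},\notag
\end{align}
the latter uniformly in $R$.
By \eqref{mass},
\[
\frac d{dt}\|\varpi^s(u,v)\|_{L^2}^2\les\|\varpi^s(u,v)\|_{L^2}^2+\|Z\|_{\Hl^s}^2.
\]
Gronwall's inequality and $R\to\infty$ give $\jb x^s(u,v)\in L^\infty_TL^2$.
Fix $a>1$ and $r>\frac d2$ with $a+r<s$.
Since $Z\in C([0,T];L^2)$, interpolation and \eqref{interp} show that
\begin{equation}\label{wcont}
\jb x^a(y,v)\in C([0,T];H^r).
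\end{equation}
For $Z^0$ the argument applies with every $s$, so $y^0(t)$ and $v^0(t)$ are Schwartz functions.

\emph{Step 2: the equation for the difference.}
Let $\dl=Z-Z^0=(\dl_y,\dl_v,\dl_q)$.
It suffices to show that $\dl(t_0)=0$ implies $\dl=0$ for a short time after $t_0$.
Put $\wt Z=(Z+Z^0)/2$ and
\[
\Ll[Z]\dl=i\big(-\cj v\,\nabla\cdot\dl_q,\ \cj y\,\nabla\cdot\dl_q,\ \nabla(y\cdot\dl_v+v\cdot\dl_y)\big).
\]
Since $\nabla\cdot\wt q$ is bounded, we have
\begin{equation}\label{diff}
\dt\dl=\mathcal G\dl+\Ll[\wt Z(t)-Z^0(t_0)]\dl+O_{L^2}(\|\dl\|_{L^2}),
\end{equation}
where $\mathcal G=i\D\Dl+\Ll[Z^0(t_0)]$.
Define $\|f\|_\pm=\|\jb x^{\mp a/2}f\|_{H^{\pm1/2}}$.
Functions in $H^r$ are multipliers of $H^{\pm1/2}$, so \eqref{wcont} gives
\begin{equation}\label{pert}
\|\Ll[\wt Z(t)-Z^0(t_0)]\dl\|_-\le o(1)\|\dl\|_+\qquad(t\to t_0).
\end{equation}

\emph{Step 3: a symmetrizer.}
The symbol $l\in S^1$ of $\Ll[Z^0(t_0)]$ satisfies $|l|\les\jb x^{-a}\jb\xi$.
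Put
\[
\lambda(x,\xi)=\sum_j\frac{\xi_j}{\jb\xi}\int_0^{x_j}\jb\tau^{-a}d\tau,\qquad s_0=\exp(-\mu\lambda\sgn\D),
\]
with $\mu>0$.
Then $\lambda,s_0\in S^0$ and $\xi\cdot\nabla_x\lambda\ge\jb x^{-a}\jb\xi-1$.
Split matrices into diagonal and off-diagonal blocks according to the eigenspaces of $\D$.
Choose a Hermitian $s_1\in S^{-1}$ such that $i\jb\xi^2[\D,s_1]$ cancels the off-diagonal part of $s_0l+l^*s_0$.
Let $\mathcal S$ be the operator with symbol $s_0+s_1+C_1\jb\xi^{-2}$.
It is self-adjoint, and for large $C_1$ G{\aa}rding's inequality gives $(\mathcal Sf,f)\sim\|f\|_{L^2}^2$.
Like every operator with symbol in $S^0$, it is bounded for the weighted norm $\|\cdot\|_+$.

Modulo $S^0$, the symbol of $\mathcal S\mathcal G+\mathcal G^*\mathcal S$ is
\[
s_0\big(-2\mu|\D|\,\xi\cdot\nabla_x\lambda+l_{\rm d}+l_{\rm d}^*\big),
\]
where $l_{\rm d}$ is the block diagonal part of $l$.
For large $\mu$, this is at most $-c\jb x^{-a}\jb\xi+C$ with some $c>0$.
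The sharp G{\aa}rding inequality yields
\[
2\Rea(\mathcal S\mathcal Gf,f)\le-c\|f\|_+^2+C\|f\|_{L^2}^2.
\]
Combining this with \eqref{diff} and \eqref{pert}, we get $\frac d{dt}(\mathcal S\dl,\dl)\les(\mathcal S\dl,\dl)$ for $t$ close to $t_0$.
Hence $\dl=0$ there, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak}
K.~Akase, \textit{Local well-posedness for a system of quadratic derivative nonlinear Schr\"odinger equations}, SUT J. Math. \textbf{62} (2026), 63--110.

\bibitem{Av}
A.~Avila, \textit{Density of positive Lyapunov exponents for $SL(2,\R)$-cocycles}, J. Amer. Math. Soc. \textbf{24} (2011), 999--1014.

\bibitem{Ch1}
H.~Chihara, \textit{The initial value problem for Schr\"odinger equations on the torus}, Int. Math. Res. Not. \textbf{2002}, no.~15, 789--820.

\bibitem{Ch2}
H.~Chihara, \textit{Gain of analyticity for semilinear Schr\"odinger equations}, arXiv:0708.2154.

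\bibitem{Chr}
M.~Christ, \textit{Illposedness of a Schr\"odinger equation with derivative nonlinearity}, preprint.

\bibitem{CC}
M.~Colin, T.~Colin, \textit{On a quasilinear Zakharov system describing laser-plasma interactions}, Differential Integral Equations \textbf{17} (2004), 297--330.

\bibitem{CS}
P.~Constantin, J.-C.~Saut, \textit{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. \textbf{1} (1988), 413--439.

\bibitem{Doi}
S.~Doi, \textit{On the Cauchy problem for Schr\"odinger type equations and the regularity of solutions}, J. Math. Kyoto Univ. \textbf{34} (1994), 319--328.

\bibitem{Hi}
H.~Hirayama, \textit{Well-posedness and scattering for a system of quadratic derivative nonlinear Schr\"odinger equations with low regularity initial data}, Commun. Pure Appl. Anal. \textbf{13} (2014), 1563--1591.

\bibitem{HKO22}
H.~Hirayama, S.~Kinoshita, M.~Okamoto, \textit{A remark on the well-posedness for a system of quadratic derivative nonlinear Schr\"odinger equations}, Commun. Pure Appl. Anal. \textbf{21} (2022), 3309--3334.

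\bibitem{HKO25}
H.~Hirayama, S.~Kinoshita, M.~Okamoto, \textit{Well-posedness and ill-posedness for a system of periodic quadratic derivative nonlinear Schr\"odinger equations}, Pure Appl. Anal. \textbf{7} (2025), 359--412.

\bibitem{Ho}
L.~H\"ormander, \textit{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{KT}
N.~Kishimoto, Y.~Tsutsumi, \textit{Ill-posedness of the third order NLS equation with Raman scattering term}, Math. Res. Lett. \textbf{25} (2018), 1447--1484.

\bibitem{KO1}
T.~Kondo, M.~Okamoto, \textit{Well- and ill-posedness of the Cauchy problem for semi-linear Schr\"odinger equations on the torus}, arXiv:2501.04205.

\bibitem{KO2}
T.~Kondo, M.~Okamoto, \textit{A sharp criterion for well-posedness of semilinear Schr\"odinger equations on the real line}, arXiv:2610.21734.

\bibitem{KO3}
T.~Kondo, M.~Okamoto, \textit{Non-existence of solutions to a system of quadratic derivative nonlinear Schr\"odinger equations}, arXiv:2611.13738.

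\bibitem{Me}
G.~M\'etivier, \textit{Remarks on the well-posedness of the nonlinear Cauchy problem}, Contemp. Math. \textbf{368} (2005), 337--356.

\bibitem{Mi}
S.~Mizohata, \textit{On the Cauchy Problem}, Academic Press, 1985.

\bibitem{Xu}
D.~Xu, \textit{Density of positive Lyapunov exponents for symplectic cocycles}, arXiv:1506.05403.

\bibitem{YS}
V.~A.~Yakubovich, V.~M.~Starzhinskii, \textit{Linear Differential Equations with Periodic Coefficients}, Wiley, 1975.

\end{thebibliography}
\end{document}
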